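\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{\bf The automorphism group of\\ the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-Onsager algebra $\mathcal O_q$ has generators $W_0,W_1$ subject to the $q$-Dolan/Grady relations. Its known symmetries come from changing the signs of the generators, swapping the generators, and applying the Lusztig automorphisms $T_0,T_1$ of Baseilhac and Kolb. We show that there are no others, provided that $q$ is not a root of unity and the characteristic is not $2$. Thus
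\begin{align*}
\Aut(\mathcal O_q)\cong (F_2\times \mathbb Z_2\times\mathbb Z_2)\rtimes \mathbb Z_2,
\end{align*}
where $F_2$ is the free group on $T_0,T_1$. We also decide when two $q$-Onsager algebras are isomorphic, and we classify the locally algebraic elements of $\mathcal O_q$. The proofs use a sequence of homomorphic images of $\mathcal O_q$. In the $n$th image, Terwilliger's generating function $\tilde G(t)$ becomes a scalar series times a polynomial of degree $n$.
\end{abstract}

\section{Introduction}
This paper is about the symmetries of the $q$-Onsager algebra $\mathcal O_q$ \cite{bas1,qSerre}. The algebra has generators $W_0,W_1$ and the two relations in Definition \ref{def:O} below. In algebraic combinatorics, its irreducible modules are studied as tridiagonal pairs \cite{IT}. In mathematical physics, it governs integrable systems with a boundary \cite{bas1,BS}. In Lie theory, it is a coideal subalgebra of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{kolb}.
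\medskip

\noindent Much is known about the structure of $\mathcal O_q$. Baseilhac and Kolb \cite{BK} give a PBW basis of root vectors, and Lu and Wang \cite{LW} give a Drinfeld type presentation. Terwilliger \cite{ace} shows that the current algebra $\mathcal A_q$ of \cite{BS} is the tensor product of $\mathcal O_q$ and a polynomial algebra. For recent work on PBW bases, centralizers, and FRT presentations, see \cite{zhu,BG}.
\medskip

\noindent We now review what is known about automorphisms. One may swap $W_0,W_1$ or change their signs. In \cite{BK} two further automorphisms $T_0,T_1$ are introduced; they are studied in \cite{lus}. In \cite{pbw} Terwilliger shows that $T_0,T_1$ generate a free group. These results give a lower bound for $\Aut(\mathcal O_q)$. To our knowledge, it has remained open whether there are other automorphisms. The corresponding problem was solved for the first Weyl algebra by Dixmier \cite{dix}, for $U_q(\mathfrak{sl}_2)$ by Alev and Chamarie \cite{AC}, and for the positive parts of the quantum groups of finite type by Yakimov \cite{yak}.
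\medskip

\noindent In the present paper we solve the problem for $\mathcal O_q$. We assume that $q$ is not a root of unity and that the characteristic is not $2$. Our main result is Theorem \ref{thm:main}, which says that the above automorphisms generate $\Aut(\mathcal O_q)$. In Theorem \ref{thm:iso} we solve the isomorphism problem for the $q$-Onsager algebras, and in Corollary \ref{cor:A} we describe $\Aut(\mathcal A_q)$. These results come from an intrinsic description of the generators. Call $x\in\mathcal O_q$ locally algebraic whenever for each $y\in \mathcal O_q$ the products $x^iyx^j$ are linearly dependent. In Theorem \ref{thm:la} we show that, up to the known automorphisms, the locally algebraic elements are the polynomials in $W_0$.
\medskip

\noindent Our method is based on an idea of Terwilliger \cite{conj}. Let $B(t)$ denote the generating function for the imaginary root vectors of $\mathcal O_q$. In \cite{conj} this series is traded for a series $\tilde G(t)$, by taking an inverse, a $q$-square root, and a $q$-symmetrization. The effect is that
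\begin{align}\label{eq:BGG}
B(t)\,\tilde G\biggl(\frac{q+q^{-1}}{qt+q^{-1}t^{-1}}\biggr)\tilde G\biggl(\frac{q+q^{-1}}{q^{-1}t+qt^{-1}}\biggr)
\end{align}
is a nonzero scalar. The purpose there is to state a conjecture about $\mathcal A_q$, which is proved in \cite{fact}. It is observed in \cite[Section~7]{conj} that in the universal Askey-Wilson algebra, $\tilde G(t)$ becomes a central series times a polynomial of degree one. We use this idea in the opposite direction. For each $n\geq 1$ we prescribe a polynomial of degree $n$ with indeterminate roots, we read off the image of $B(t)$ from \eqref{eq:BGG}, and we let $W_0,W_1$ act by shifting the roots. This gives homomorphisms $\pi_n$ from $\mathcal O_q$ into algebras of difference operators, and together these are faithful. We show that the leading term of a locally algebraic element shifts only one root. This reduces the problem to $n=1$, where it becomes a problem about lattice vectors in the plane.
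\medskip

\noindent Several of our tools have precedents. The maps $\pi_n$ are of the kind introduced for quantum groups in \cite{GKLO}, and for affine quantum symmetric pairs in \cite{LP,LWW}; we verify directly all that we need about them. For the map $\pi_1$ see \cite{FG,goff}. The description of leading terms in Section 5 is modeled on \cite{GKV,BFN}, and the elements in Proposition \ref{prop:test} are analogs of the quantum determinants in \cite{DK}. The plan of classifying special elements by their Newton polygons is due to Dixmier \cite{dix}.
\medskip

\noindent Here is an outline. In Sections 2, 3 we fix notation and recall $\mathcal O_q$. In Section 4 we construct the maps $\pi_n$. Sections 5, 6 are about leading terms and initial forms, and Section 7 is about the case $n=1$. In Section 8 we classify the locally algebraic elements, and in Section 9 we find the automorphisms. Section 10 contains some consequences.

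\section{Preliminaries}
We begin with our conventions. Write $\mathbb N=\lbrace 0,1,2,\ldots\rbrace$. The ground field $\mathbb F$ has characteristic not $2$, and $q\in\mathbb F$ is nonzero and not a root of unity. Algebras are associative and unital, and homomorphisms are $\mathbb F$-linear. In Sections 4--9 we take $\mathbb F$ to be algebraically closed; this assumption is removed in Section 10. We write $[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$.

\begin{definition}\label{def:la}\rm
Let $x$ denote an element of an algebra $\mathcal A$, and let $L,R$ denote left and right multiplication by $x$. We call $x$ {\it locally algebraic} whenever for each $y\in\mathcal A$ there exists a nonzero polynomial $F$ over $\mathbb F$ in two variables such that $F(L,R)y=0$.
\end{definition}

\noindent This property is preserved by algebra isomorphisms. We will use the following classical fact.

\begin{lemma}\label{lem:sanov}
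The kernel of the reduction map ${\rm PSL}_2(\mathbb Z)\to{\rm SL}_2(\mathbb Z/2\mathbb Z)$ is freely generated by the classes of $\bigl(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\bigr)$.
\end{lemma}

\section{The $q$-Onsager algebra $\mathcal O_q$}
In this section we collect the facts about $\mathcal O_q$ that will be used.

\begin{definition}\label{def:O}\rm (See \cite{bas1,qSerre}.)
The {\it $q$-Onsager algebra} $\mathcal O_q$ has generators $W_0,W_1$ and the following two relations. For $\lbrace i,j\rbrace=\lbrace 0,1\rbrace$,
\begin{align}\label{eq:DG}
(L-R)\Bigl((L-q^2R)(L-q^{-2}R)+(q^2-q^{-2})^2\Bigr)W_j=0,
\end{align}
where $L,R$ denote left and right multiplication by $W_i$. These are the {\it $q$-Dolan/Grady relations}.
\end{definition}

\noindent Abbreviate $\kappa=(q-q^{-1})(q^2-q^{-2})$ and $B_\delta=q^{-2}W_1W_0-W_0W_1$. Define $\lbrace E_r\rbrace_{r\in\mathbb Z}$ by
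\begin{align}\label{eq:R1}
E_0=W_0,\qquad E_{-1}=W_1,\qquad q[B_\delta,E_r]=\kappa(E_{r+1}-E_{r-1}).
\end{align}
In the notation of \cite{conj}, $E_r=B_{r\delta+\alpha_0}$ and $E_{-r-1}=B_{r\delta+\alpha_1}$ for $r\in \mathbb N$. Set $B_{0\delta}=q^{-2}-1$, and $B_{m\delta}=0$ for $m<0$.

\begin{lemma}{\rm (See \cite[Proposition~5.12]{BK}, \cite[Section~2]{LW}, \cite[Section~5]{fact}.)}
There exist mutually commuting elements $\lbrace B_{m\delta}\rbrace_{m=1}^\infty$ in $\mathcal O_q$, with $B_{1\delta}=B_\delta$, such that for $r,s\in\mathbb Z$ and $m\in\mathbb N$,
\begin{align}
&q^{-1}[E_{r+1},E_s]_q+q^{-1}[E_{s+1},E_r]_q \nonumber\\
&\qquad =B_{(r-s-1)\delta}-B_{(r-s+1)\delta}+B_{(s-r-1)\delta}-B_{(s-r+1)\delta},\label{eq:R2}\\
&[B_{(m+1)\delta},E_r]-[E_r,B_{(m-1)\delta}]=[B_{m\delta},E_{r-1}]_{q^2}-[E_{r+1},B_{m\delta}]_{q^2}.\label{eq:R3}
\end{align}
\end{lemma}

\noindent Write $B(t)=\sum_{m\in\mathbb N}B_{m\delta}t^m$, and let $\Gamma$ denote the subalgebra generated by its coefficients.

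\begin{lemma}\label{lem:span}
As a left $\Gamma$-module, $\mathcal O_q$ is spanned by the products $E_{r_1}\cdots E_{r_m}$ with $m\in\mathbb N$ and $r_1\geq\cdots\geq r_m$.
\end{lemma}
\begin{proof}
By \eqref{eq:R3} and induction, $E_r\Gamma\subseteq\sum_s\Gamma E_s$. So the products with arbitrary indices span. Suppose that a product contains an adjacent pair $E_sE_{r+1}$ with $s\leq r$. By \eqref{eq:R2} it is a combination of the product with this pair swapped, some products of the same length with smaller $\sum r_k^2$, and some shorter products. Use induction on the length, then on $\sum r_k^2$, then on the number of inversions.
\end{proof}

\noindent Next we recall the known automorphisms. Let $\sigma$ denote the automorphism that swaps $W_0,W_1$. By a {\it sign change} we mean one of the four automorphisms $W_0\mapsto\pm W_0$, $W_1\mapsto\pm W_1$.

\begin{lemma}\label{lem:T}{\rm (See \cite{BK,lus}.)}
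There exists an automorphism $T_0$ of $\mathcal O_q$ that fixes $W_0$ and sends $W_1$ to
\begin{align*}
E_1=W_1+\kappa^{-1}\bigl(qW_0^2W_1-(q+q^{-1})W_0W_1W_0+q^{-1}W_1W_0^2\bigr).
\end{align*}
\end{lemma}

\noindent Define $T_1=\sigma T_0\sigma$. Let $\mathcal N$ denote the group generated by $T_0,T_1,\sigma$.

\begin{lemma}\label{lem:W0la}
Each polynomial in $W_0$ is locally algebraic.
\end{lemma}
\begin{proof}
Let $V$ denote the left $\mathbb F[W_0]$-module generated by $1$, $W_1$, $W_1W_0$, $W_1W_0^2$. By \eqref{eq:DG} we have $VW_0\subseteq V$. So each power $V^m$ is a finitely generated left $\mathbb F[W_0]$-module, and $V^mW_0\subseteq V^m$. These powers exhaust $\mathcal O_q$. Scalars are locally algebraic, so let $x\in\mathbb F[W_0]$ be given by a nonconstant polynomial. Then $V^m$ is a Noetherian left $\mathbb F[x]$-module. For $y\in V^m$ it follows that $yx^\ell\in\sum_{j<\ell}\mathbb F[x]yx^j$ for some $\ell$.
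\end{proof}

\section{Some homomorphic images of $\mathcal O_q$}
Fix an integer $n\geq1$. Let $\mathcal L_n$ denote the algebra of Laurent polynomials in $w_1,\ldots,w_n$, and let $\mathcal K_n$ denote its field of fractions. For $\mu\in\mathbb Z^n$ let $D^\mu$ denote the automorphism of $\mathcal K_n$ that sends $w_i\mapsto q^{2\mu_i}w_i$ for all $i$. Let $\mathcal D_n$ denote the algebra of finite sums
\begin{align*}
P=\sum_{\mu\in\mathbb Z^n}f_\mu D^\mu\qquad(f_\mu\in\mathcal K_n),
\end{align*}
with multiplication $D^\mu f=D^\mu(f)D^\mu$. This algebra acts on $\mathcal K_n$. The {\it support} of $P$ is the set of $\mu$ such that $f_\mu\neq0$.
\medskip

\noindent Let $\varepsilon_1,\ldots,\varepsilon_n$ denote the standard basis of $\mathbb Z^n$. We extend the index set to $I=\lbrace\pm1,\ldots,\pm n\rbrace$ by $w_{-i}=w_i^{-1}$, $\varepsilon_{-i}=-\varepsilon_i$, $\mu_{-i}=-\mu_i$. Write $D_i=D^{\varepsilon_i}$. The group $\mathfrak W$ of signed permutations acts on the algebra $\mathcal D_n$, by permuting the subscripts of $w_i$ and $D_i$.

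\begin{definition}\rm
For $i\in I$ and $r\in\mathbb Z$ define
\begin{align*}
z_i=qw_i,\qquad u_i=w_i+w_i^{-1},\qquad a_i=\prod_{1\leq j\leq n,\ j\neq|i|}\frac{u_i}{u_i-u_j},
\end{align*}
\begin{align*}
A_i=a_iD_i,\qquad\quad \mathcal E_r=\sum_{i\in I}z_i^rA_i,\qquad\quad b_i=(z_i-q^{-2}z_i^{-1})\,a_i\,D_i(a_i).
\end{align*}
Let $\Lambda_n$ denote the algebra of symmetric polynomials in $u_1,\ldots,u_n$, and let $e_k\in\Lambda_n$ denote the $k$th elementary symmetric polynomial.
\end{definition}

\noindent Note that $D_i(z_i)=q^2z_i$ and $D_i(z_{-i})=z_i^{-1}$. For $j\neq\pm i$ we have
\begin{align}\label{eq:u}
D_i(u_i)-u_i=(q-q^{-1})(z_i-z_i^{-1}),\qquad u_j-D_i(u_i)=q^{-1}(z_j-q^2z_i)(1-z_i^{-1}z_j^{-1}).
\end{align}
Expanding a product, we obtain
\begin{align}\label{eq: walk}
\mathcal E_{r_1}\cdots\mathcal E_{r_m}=\sum_{i_1,\ldots,i_m\in I}\zeta_1^{r_1}\cdots\zeta_m^{r_m}A_{i_1}\cdots A_{i_m},\qquad \zeta_k=D_{i_1}\cdots D_{i_{k-1}}(z_{i_k}).
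\end{align}
We view each summand as a walk in $\mathbb Z^n$ that starts at $0$ and has steps $\varepsilon_{i_1},\ldots,\varepsilon_{i_m}$. If $|i_1|,\ldots,|i_m|$ are distinct, then by \eqref{eq:u},
\begin{align}\label{eq:alt}
\prod_{k<l}(z_{i_l}-q^2z_{i_k})\;A_{i_1}\cdots A_{i_m}=a_{i_1}\cdots a_{i_m}\prod_{k<l}\frac{q(u_{i_l}-u_{i_k})}{1-z_{i_k}^{-1}z_{i_l}^{-1}}\;D_{i_1}\cdots D_{i_m}.
\end{align}
The right-hand side is alternating in $i_1,\ldots,i_m$.

\begin{lemma}\label{lem:rel}
For $r,s\in\mathbb Z$,
\begin{enumerate}
\item[\rm(i)] $[e_1,\mathcal E_r]=-(q-q^{-1})(\mathcal E_{r+1}-\mathcal E_{r-1})$;
\item[\rm(ii)] $q^{-1}[\mathcal E_{r+1},\mathcal E_s]_q+q^{-1}[\mathcal E_{s+1},\mathcal E_r]_q=\sum_{i\in I}b_i(z_i^{r-s}+z_i^{s-r})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use $[e_1,A_i]=(u_i-D_i(u_i))A_i$ and \eqref{eq:u}.\\
(ii) The left-hand side is the sum over $i,j\in I$ of
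\begin{align*}
(z_i^r\zeta^s+z_i^s\zeta^r)(z_i-q^{-2}\zeta)A_iA_j,\qquad\quad\zeta=D_i(z_j).
\end{align*}
The terms with $j=i$ vanish. Those with $j\neq\pm i$ cancel in pairs by \eqref{eq:alt}. Those with $j=-i$ give the right-hand side.
\end{proof}

\noindent Guided by \eqref{eq:BGG}, we now define the intended image of $B(t)$.

\begin{definition}\label{def:H}\rm
Define
\begin{align*}
g(t)=\prod_{j=1}^n\Bigl(1-\frac{u_j}{t+t^{-1}}\Bigr),\qquad\quad
N(t)=\frac{(qt-q^{-1}t^{-1})(q^{-1}t-qt^{-1})}{(qt+q^{-1}t^{-1})(q^{-1}t+qt^{-1})}.
\end{align*}
Define $H(t)=\sum_{m\in\mathbb N}H_mt^m$ by
\begin{align}\label{eq:Hgg}
H(t)\,g(qt)\,g(q^{-1}t)=(q^{-2}-1)N(t).
\end{align}
\end{definition}

\begin{lemma}\label{lem:H}
The following hold for $m\geq1$:
\begin{enumerate}
\item[\rm(i)] $H_1=-q^{-1}(q^2-q^{-2})e_1$;
\item[\rm(ii)] if $m\leq n$ then $\mathbb F[H_1,\ldots,H_m]=\mathbb F[e_1,\ldots,e_m]$;
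\item[\rm(iii)] $H_m=-\sum_{i\in I}b_i(z_i^m-z_i^{-m})/(z_i-z_i^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i), (ii) This is the $q$-square root argument of \cite[Section~4]{conj}. The coefficient of $t^m$ in $g(t)$ is $(-1)^me_m$ plus a polynomial in the earlier $e_k$. The coefficient of $t^m$ in $g(qt)g(q^{-1}t)$ is therefore $(-1)^m(q^m+q^{-m})e_m$ plus a polynomial in the earlier $e_k$. Now use \eqref{eq:Hgg}, along with $q^m+q^{-m}\neq0$ and $N(t)\equiv 1 \pmod{t^2}$.\\
(iii) It suffices to show that
\begin{align*}
H(t)=q^{-2}-1-\sum_{i\in I}\frac{b_it}{(1-z_it)(1-z_i^{-1}t)}.
\end{align*}
Each side is a rational function that is invariant under $t\mapsto t^{-1}$ and has value $q^{-2}-1$ at $t=0$. The poles of each side are simple, and lie among the distinct points $z_i^{\pm1}$. So it suffices to show that $(1-z_i^{-1}t)H(t)$ has value $b_i/(z_i-z_i^{-1})$ at $t=z_i$. At this point the functions $(1-z_i^{-1}t)/g(q^{-1}t)$, $1/g(qt)$, $N(t)$ have the respective values
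\begin{align*}
\frac{-u_ia_i}{q^{-1}z_i-qz_i^{-1}},\qquad\frac{D_i(u_i)D_i(a_i)}{(q-q^{-1})(z_i-z_i^{-1})},\qquad\frac{(qz_i-q^{-1}z_i^{-1})(q^{-1}z_i-qz_i^{-1})}{u_iD_i(u_i)}.
\end{align*}
Their product times $q^{-2}-1$ is $b_i/(z_i-z_i^{-1})$.
\end{proof}

\begin{proposition}\label{prop:pi}
There exists an algebra homomorphism $\pi_n:\mathcal O_q\to\mathcal D_n$ that sends $E_r\mapsto\mathcal E_r$ for $r\in\mathbb Z$ and $B(t)\mapsto H(t)$. Its image contains $\Lambda_n$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:rel}, \ref{lem:H} we have, for $r\in\mathbb Z$,
\begin{align}\label{eq:two}
\mathcal E_{r+1}\mathcal E_r-q^{-2}\mathcal E_r\mathcal E_{r+1}=-H_1,\qquad\quad q[H_1,\mathcal E_r]=\kappa(\mathcal E_{r+1}-\mathcal E_{r-1}).
\end{align}
Let $L,R$ denote left and right multiplication by $\mathcal E_r$. Then \eqref{eq:two} gives
\begin{align*}
(L-q^{-2}R)\mathcal E_{r-1}=-H_1=(R-q^{-2}L)\mathcal E_{r+1},\qquad\kappa(\mathcal E_{r+1}-\mathcal E_{r-1})=q(R-L)H_1.
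\end{align*}
Apply $R-q^{-2}L$ to the last equation and eliminate $H_1,\mathcal E_{r+1}$. The result is
\begin{align*}
\kappa(1+q^{-2})(L-R)\mathcal E_{r-1}=-q^{-1}(L-R)(L-q^2R)(L-q^{-2}R)\mathcal E_{r-1}.
\end{align*}
Applying $L-q^{-2}R$ instead, we get the same equation for $\mathcal E_{r+1}$. So $\mathcal E_0,\mathcal E_{-1}$ satisfy \eqref{eq:DG}, and there exists a homomorphism $\pi_n$ that sends $W_0\mapsto\mathcal E_0$ and $W_1\mapsto\mathcal E_{-1}$. By \eqref{eq:R1}, \eqref{eq:two} it sends $B_\delta\mapsto H_1$ and $E_r\mapsto\mathcal E_r$.

For $s=0$ the right-hand side of \eqref{eq:R2} is $-B_{2\delta}$ if $r=1$, and $B_{(r-1)\delta}-B_{(r+1)\delta}$ if $r\geq2$. Comparing Lemma \ref{lem:rel}(ii) with Lemma \ref{lem:H}(iii), we get $\pi_n(B_{m\delta})=H_m$ by induction on $m$. The last assertion follows from Lemma \ref{lem:H}(ii).
\end{proof}

\begin{remark}\rm
By \eqref{eq:BGG} and \eqref{eq:Hgg}, the map $\pi_n$ sends $\tilde G(t)$ to a series over $\mathbb F$ times $\prod_{j=1}^n(q+q^{-1}-u_jt)$.
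\end{remark}

\begin{lemma}\label{lem:sym}
For $y\in\mathcal O_q$, the operator $\pi_n(y)$ is fixed by $\mathfrak W$ and sends $\Lambda_n$ into $\Lambda_n$.
\end{lemma}
\begin{proof}
It suffices to consider $\mathcal E_r$, which is fixed by $\mathfrak W$. Let $f\in\Lambda_n$. For each $i$ the expression $z_i^rD_i(f)+z_{-i}^rD_{-i}(f)$ is a polynomial in $u_1,\ldots,u_n$. So $\mathcal E_r(f)\prod_{1\leq i<j\leq n}(u_i-u_j)$ is an alternating polynomial in $u_1,\ldots,u_n$. Therefore $\mathcal E_r(f)\in\Lambda_n$.
\end{proof}

\noindent Define $\Phi=\lbrace\varepsilon_i\pm\varepsilon_j\mid1\leq i<j\leq n\rbrace$. We have $u_i-u_j=w_i^{-1}(1-w_iw_j)(1-w_iw_j^{-1})$. So up to units of $\mathcal L_n$, every denominator in \eqref{eq: walk} is a product of elements
\begin{align}\label{eq:den}
1-q^{2m}w^\alpha\qquad\qquad(\alpha\in\Phi,\quad m\in\mathbb Z).
\end{align}
These elements are irreducible in $\mathcal L_n$ and pairwise nonassociate.

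\begin{lemma}\label{lem:spec}
For $n\geq2$ and $y\in\mathcal O_q$, the operator $\pi_{n-1}(y)$ is obtained from $\pi_n(y)$ by setting $w_n=\sqrt{-1}$ in each coefficient.
\end{lemma}
\begin{proof}
The substitution sends $u_n\mapsto0$, and it does not annihilate any element \eqref{eq:den}. Consider a walk in \eqref{eq: walk}. If it has a step $\pm\varepsilon_n$, then the first such step contributes the factor $u_n^{n-1}$, and the summand becomes zero. Otherwise $w_n$ is never shifted, and each $a_i$ becomes the corresponding function for $n-1$.
\end{proof}

\section{Leading terms}
We first show that the maps $\pi_n$ separate the elements of $\mathcal O_q$. Let $m\leq n$. For a Laurent polynomial $F$ in $t_1,\ldots,t_m$, define $E[F]\in\mathcal O_q$ by linearity from $E[t_1^{r_1}\cdots t_m^{r_m}]=E_{r_1}\cdots E_{r_m}$. By \eqref{eq: walk}, \eqref{eq:alt} the coefficient of $D_1\cdots D_m$ in $\pi_n(E[F])$ is
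\begin{align}\label{eq:coef}
K_m\Alt\biggl(\frac{F(z_1,\ldots,z_m)}{\prod_{k<l}(z_l-q^2z_k)}\biggr),\qquad\quad K_m=a_1\cdots a_m\prod_{k<l}\frac{q(u_l-u_k)}{1-z_k^{-1}z_l^{-1}}.
\end{align}
Here $1\leq k<l\leq m$, and $\Alt$ is the signed sum over the permutations of $z_1,\ldots,z_m$.

\begin{proposition}\label{prop:faith}
If $0\neq y\in\mathcal O_q$ then $\pi_n(y)\neq0$ for all large $n$.
\end{proposition}
\begin{proof}
Expand $y$ as in Lemma \ref{lem:span}, with coefficients that are polynomials in $B_\delta,\ldots,B_{d\delta}$. Let $m$ denote the greatest length that occurs, and take $n\geq m+d$. For $F=t_1^{r_1}\cdots t_m^{r_m}$ with $r_1\geq\cdots\geq r_m$, the expression \eqref{eq:coef} is a nonzero factor independent of $F$, times
\begin{align}\label{eq:HL}
\Alt\Bigl(z_1^{r_1}\cdots z_m^{r_m}\prod_{k<l}(z_k-q^2z_l)\Bigr).
\end{align}
By \cite[Chapter~III, Sections~1,~2]{mac}, this is the Vandermonde determinant times a Hall-Littlewood polynomial with parameter $q^2$, times a product of nonzero scalars $(1-q^{2k})/(1-q^2)$. (Negative exponents are removed by a power of $z_1\cdots z_m$.) The Hall-Littlewood polynomials are unitriangular with respect to the monomial symmetric functions. So the elements \eqref{eq:HL} are linearly independent over $\mathbb F$. By Lemma \ref{lem:H}(ii) and $n\geq m+d$, the elements $H_1,\ldots,H_d$ are algebraically independent over $\mathbb F(w_1,\ldots,w_m)$. Hence the coefficient of $D_1\cdots D_m$ in $\pi_n(y)$ is nonzero.
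\end{proof}

\noindent Order $\mathbb Z^n$ lexicographically. For $0\neq P=\sum f_\mu D^\mu$, let $\lambda$ denote the greatest element in the support. We call $\lambda$ the {\it leading exponent} and $f_\lambda D^\lambda$ the {\it leading term} of $P$. Leading terms are multiplicative. By Lemma \ref{lem:sym} the leading exponent of $\pi_n(y)$ is {\it dominant}, meaning $\lambda_1\geq\cdots\geq\lambda_n\geq0$. We write $P\doteq Q$ whenever $P=fQ$ for a unit $f$ of $\mathcal L_n$.

\begin{definition}\rm
For dominant $\lambda$ define $X_\lambda=\rho_\lambda D^\lambda$, where
\begin{align}\label{eq:rho}
\rho_\lambda=\frac{\prod_{i=1}^n\prod_{0\leq m<\lambda_i}D_i^m(u_i)^{n-1}}{\prod_{\alpha\in\Phi}\prod_{0\leq m<\lambda\cdot\alpha}(1-q^{2m}w^\alpha)}.
\end{align}
\end{definition}

\noindent We have $X_\lambda X_\mu=X_{\lambda+\mu}$ and $X_{\varepsilon_1}\doteq A_1$.

\begin{proposition}\label{prop:lead}
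Let $y\in\mathcal O_q$ with $\pi_n(y)\neq0$. Then the leading term of $\pi_n(y)$ has the form $pX_\lambda$ with $p\in\mathcal L_n$.
\end{proposition}
\begin{proof}
Write $\pi_n(y)=\sum f_\mu D^\mu$, with support $S$ and leading exponent $\lambda$. For $0\leq m<\lambda_i$, each walk from $0$ to $\lambda$ has a step from $m$ to $m+1$ in coordinate $i$. This step contributes the factor $D_i^m(u_i)^{n-1}$. So $f_\lambda$ is an $\mathcal L_n$-multiple of the numerator of \eqref{eq:rho}, divided by a product of elements \eqref{eq:den}. That numerator is coprime to the elements \eqref{eq:den}. It remains to bound the pole of $f_\lambda$ along $h=1-q^{2m}w^\alpha$.

Consider the operators $P$ that send $\Lambda_n$ into $\mathcal L_n$. This set is closed under $P\mapsto Pe_1-D^\mu(e_1)P$, a map that multiplies the coefficient of $D^\nu$ by $D^\nu(e_1)-D^\mu(e_1)$. Apply these maps to $\pi_n(y)$ for all $\mu\in S\setminus\lbrace\lambda\rbrace$, and evaluate the result at $1$. We find that
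\begin{align}\label{eq:clear}
f_\lambda\prod_{\mu\in S\setminus\lbrace\lambda\rbrace}\bigl(D^\lambda(e_1)-D^\mu(e_1)\bigr)\in\mathcal L_n.
\end{align}
Suppose that $h$ divides the factor for $\mu$. Write $\alpha=\varepsilon_i-\varepsilon_j$ with $i,j\in I$, and substitute $w_j=q^{2m}w_i$ in that factor. We get $\mu_k=\lambda_k$ for $k\neq\pm i,\pm j$, and
\begin{align*}
a+b=a'+b',\qquad\quad a^{-1}+b^{-1}=a'^{-1}+b'^{-1},
\end{align*}
where $a=q^{2\lambda_i}$, $b=q^{2\lambda_j+2m}$, $a'=q^{2\mu_i}$, $b'=q^{2\mu_j+2m}$. Since $a+b\neq0$ we have $ab=a'b'$. Since $\mu\neq\lambda$ we conclude that $a'=b\neq a=b'$. Thus
\begin{align*}
\mu=\lambda-(\lambda\cdot\alpha-m)\alpha.
\end{align*}
With $v=q^{-2m}w_j$, the factor for this $\mu$ is $(a-b)(w_i-v)(1+(abw_iv)^{-1})$. So $h$ divides the product in \eqref{eq:clear} exactly once. From $\mu<\lambda$ we get $m<\lambda\cdot\alpha$. The reflection in $\alpha$ sends $\mu$ to $\lambda-m\alpha$, so $\lambda-m\alpha\in S$ and $m\geq0$.

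We have shown that a pole of $f_\lambda$ along $h$ is at most simple, and occurs only if $0\leq m<\lambda\cdot\alpha$.
\end{proof}

\begin{proposition}\label{prop:test}
For each dominant $\lambda$ there exists $y\in\mathcal O_q$ such that the leading term of $\pi_n(y)$ is $\doteq X_\lambda$.
\end{proposition}
\begin{proof}
By multiplicativity we may take $\lambda=\varepsilon_1+\cdots+\varepsilon_m$. Let $y=E[F]$ with
\begin{align*}
F=t_1^{m-1}t_2^{m-2}\cdots t_{m-1}\prod_{k<l}(t_l-q^2t_k).
\end{align*}
Suppose that a walk in \eqref{eq: walk} ends at a point whose $i$th coordinate is at least $2$. Then $\zeta_k=z_i$ and $\zeta_l=q^2z_i$ for some $k<l$, so the walk contributes zero to $\pi_n(y)$. The walks have $m$ steps, so the support of $\pi_n(y)$ has no element greater than $\lambda$. By \eqref{eq:coef} the coefficient of $D^\lambda$ is
\begin{align*}
K_m\prod_{k<l}(z_k-z_l)\doteq\frac{(u_1\cdots u_m)^{n-1}}{\prod_{k<l\leq m}(1-w_kw_l)(1-q^2w_kw_l)\prod_{k\leq m<l\leq n}(u_k-u_l)}\doteq\rho_\lambda.
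\end{align*}
\end{proof}

\begin{lemma}\label{lem:down}
Assume that $n\geq2$, and that the leading term of $\pi_n(y)$ is $\doteq X_\lambda$ with $\lambda_n=0$. Then the leading term of $\pi_{n-1}(y)$ is $\doteq X_{(\lambda_1,\ldots,\lambda_{n-1})}$.
\end{lemma}
\begin{proof}
At $w_n=\sqrt{-1}$ we have $(1-q^{2m}w_iw_n)(1-q^{2m}w_iw_n^{-1})\doteq D_i^m(u_i)$. Use Lemma \ref{lem:spec} and \eqref{eq:rho}.
\end{proof}

\section{Initial forms}
By a {\it monomial} we mean a nonzero scalar multiple of some $w^\nu D^\mu$; its {\it exponent} is $(\nu,\mu)$. The monomials span a subalgebra $\mathcal T_n$ of $\mathcal D_n$. This subalgebra is a quantum torus, and hence a domain. For monomials $M,M'$ with exponents $(\nu,\mu)$, $(\nu',\mu')$ we have
\begin{align*}
MM'=q^{2\langle M,M'\rangle}M'M,\qquad\qquad\langle M,M'\rangle=\mu\cdot\nu'-\mu'\cdot\nu.
\end{align*}

\begin{definition}\label{def:in}\rm
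Pick $\xi,\eta\in\mathbb R^n$ such that the entries of $\xi$ are linearly independent over $\mathbb Q$. Give $w^\nu D^\mu$ the degree $\xi\cdot\nu+\eta\cdot\mu$. A nonzero element of $\mathcal L_n$ has a unique term of greatest degree, called its {\it top monomial}. We extend this notion to $\mathcal K_n$ by taking quotients. For $0\neq P=\sum f_\mu D^\mu$ and $\mu$ in its support, let $M_\mu$ denote the top monomial of $f_\mu$ times $D^\mu$. Let $\deg P$ denote the greatest degree of an $M_\mu$. The sum of the $M_\mu$ of this degree is called the {\it initial form} $\ini(P)$.
\end{definition}

\noindent Thus $\ini(P)$ is the unique homogeneous element of $\mathcal T_n$ such that $\deg(P-\ini(P))<\deg P$. Since $\mathcal T_n$ is a domain, degrees are additive and initial forms are multiplicative.

\begin{definition}\rm
For $P,Q\in\mathcal D_n$, we call the pair $P,Q$ {\it dependent} whenever for some $\ell\in\mathbb N$ the elements $P^iQP^{\ell-i}$ $(0\leq i\leq\ell)$ are linearly dependent over $\mathbb F$.
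\end{definition}

\begin{lemma}\label{lem:dep}
Let $x\in\mathcal O_q$ be locally algebraic. Let $P=\pi_n(x)$ and $0\neq Q\in\pi_n(\mathcal O_q)$.
\begin{enumerate}
\item[\rm(i)] If $\deg P>0$ then the pair $\ini(P),\ini(Q)$ is dependent.
\item[\rm(ii)] If $P\notin\mathcal K_n$ then the leading terms of $P,Q$ form a dependent pair.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a nontrivial relation $\sum c_{ij}P^iQP^j=0$. Let $\ell$ denote the greatest value of $i+j$ that occurs. The terms with $i+j<\ell$ have smaller degree in case (i), and smaller leading exponent in case (ii). Compare the remaining terms.
\end{proof}

\noindent The next result will be used to rule out edges of Newton polygons.

\begin{lemma}\label{lem:edge}
Let $M,Y,Z$ denote monomials, and write $a=\langle M,Y\rangle$ and $c=\langle Z,Y\rangle$. Assume that $c\neq0$ and $ac\geq0$. Let $f\in\mathbb F[t]$ be nonconstant, with $f(0)\neq0$. Then the pair $f(Y)M,\ Z$ is not dependent.
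\end{lemma}
\begin{proof}
Write $P=f(Y)M$. The element $P^iZP^{\ell-i}$ is a nonzero scalar multiple of $F_i(Y)ZM^\ell$, where
\begin{align*}
F_i(t)=\prod_{0\leq k<i}f(q^{2ak}t)\prod_{i\leq k<\ell}f(q^{2ak+2c}t).
\end{align*}
We show that $F_0,\ldots,F_\ell$ are linearly independent. For $a=0$ this holds because $f(t)/f(q^{2c}t)$ is not constant. Assume that $a\neq0$. Replacing $q$ by $q^{-1}$ if necessary, we may assume that $a,c>0$. Pick a root $t_0$ of $f$ such that $f(q^{-2k}t_0)\neq0$ for all $k>0$. For $j<i$,
\begin{align*}
\frac{F_j(t)}{F_i(t)}=\prod_{j\leq k<i}\frac{f(q^{2ak+2c}t)}{f(q^{2ak}t)}.
\end{align*}
At $t=q^{-2a(i-1)-2c}t_0$ no denominator on the right vanishes, and the numerator for $k=i-1$ does vanish. So $F_i$ is not a linear combination of $F_0,\ldots,F_{i-1}$.
\end{proof}

\section{The case $n=1$}
In this section we write $w=w_1$ and $D=D_1$. For $v=(\nu,\mu)\in\mathbb Z^2$ define
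\begin{align*}
m_v=q^{\nu\mu}w^\nu D^\mu,\qquad\qquad c_v=m_v+m_{-v}.
\end{align*}
We have $m_vm_{v'}=q^{\langle v,v'\rangle}m_{v+v'}$, where $\langle v,v'\rangle=\mu\nu'-\mu'\nu$. So ${\rm SL}_2(\mathbb Z)$ acts on the algebra $\mathcal T_1$ by permuting the $m_v$. We also have the formula of \cite{FG},
\begin{align}\label{eq:FG}
c_vc_{v'}=q^{\langle v,v'\rangle}c_{v+v'}+q^{-\langle v,v'\rangle}c_{v-v'}.
\end{align}
The map $\pi_1$ sends $E_r\mapsto c_{(r,1)}$, so its image lies in the span of the $c_v$. In particular
\begin{align*}
\pi_1(W_0)=c_{v_0},\qquad\pi_1(W_1)=c_{v_1},\qquad\quad v_0=(0,1),\qquad v_1=(-1,1).
\end{align*}

\begin{lemma}\label{lem:mod}
There exists a group homomorphism $\mathcal N\to{\rm PSL}_2(\mathbb Z)$, $\gamma\mapsto\hat\gamma$, such that $\pi_1\gamma=\hat\gamma\pi_1$. It satisfies
\begin{align*}
\begin{array}{c|ccc}
&\hat T_0&\hat T_1&\hat\sigma\\ \hline
v_0&v_0&v_0+2v_1&v_1\\
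v_1&v_1-2v_0&v_1&-v_0
\end{array}
\end{align*}
Its image consists of the elements that preserve the set $\lbrace v_0,v_1\rbrace$ modulo $2$.
\end{lemma}
\begin{proof}
For $T_0$ and $\sigma$, check the equation $\pi_1\gamma=\hat\gamma\pi_1$ on $W_0,W_1$ using Lemma \ref{lem:T}. An element of ${\rm SL}_2(\mathbb Z)$ that fixes $c_{v_0}$ and $c_{v_1}$ is $\pm1$, so $\hat\gamma$ is determined by $\gamma$. The last assertion follows from Lemma \ref{lem:sanov}.
\end{proof}

\begin{lemma}\label{lem:orbits}
For each primitive $v\in\mathbb Z^2$ there exists $\gamma\in\mathcal N$ such that $\hat\gamma v$ is $\pm v_0$ or $\pm(1,0)$.
\end{lemma}
\begin{proof}
Modulo $2$, the vector $v$ agrees with some $v'$ among $v_0,v_1,(1,0)$. Extend $v$ and $v'$ to positively oriented bases that agree modulo $2$. By Lemma \ref{lem:mod} the change of basis has the form $\hat\gamma$. If $v'=v_1$ then also apply $\hat\sigma$.
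\end{proof}

\begin{lemma}\label{lem:line}
Let $x\in\mathcal O_q$ be locally algebraic. Then $\pi_1(x)\in\mathbb F[c_v]$ for some primitive $v\in\mathbb Z^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:FG}, it suffices to show that the exponents in $\pi_1(x)$ lie on a line through $0$. Suppose not. The convex hull of these exponents is centrally symmetric, so it is a polygon with $0$ in its interior. Pick an edge whose outward normal $(\xi,\eta)$ has $\xi>0$. Then $\deg\pi_1(x)>0$, and $\ini(\pi_1(x))=f(Y)M$ with $f$ as in Lemma \ref{lem:edge}. Here the exponent of $M$ is an endpoint of the edge, and the exponent of $Y$ is a primitive vector along the edge. Also $\ini(e_1)=w$. On exponents, the linear forms $\deg$ and $\langle\,\cdot\,,Y\rangle$ have the same kernel. Since $M$ and $w$ have positive degree, $\langle M,Y\rangle$ and $\langle w,Y\rangle$ are nonzero and have the same sign. Now Lemmas \ref{lem:dep}(i), \ref{lem:edge} give a contradiction.
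\end{proof}

\section{The locally algebraic elements of $\mathcal O_q$}
Until Theorem \ref{thm:la}, let $x$ denote a locally algebraic element of $\mathcal O_q$. Our first goal is to describe the leading term of $\pi_n(x)$.

\begin{lemma}\label{lem:zero}
Assume that $n\geq2$ and $\pi_n(x)\in\mathcal K_n$. Then $\pi_n(x)\in\mathbb F$.
\end{lemma}
\begin{proof}
Write $f=\pi_n(x)$. By Lemma \ref{lem:sym} we have $f\in\Lambda_n$. Suppose that $f\notin\mathbb F$, and let $K$ denote the algebraic closure of $\mathbb F(f)$ in $\mathcal K_n$. Definition \ref{def:la} with $y=W_0$ gives $F(f,D_i(f))=0$ for $i\in I$. So $D_i(f)\in K$, and $K$ is invariant under each $D_i$. The terms of $f$ are eigenvectors for the $D_i$, with distinct systems of eigenvalues. So each term of $f$ lies in $K$. Since $K$ has transcendence degree one, the exponents of $f$ span a line. This line is invariant under $\mathfrak W$, which is impossible for $n\geq2$.
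\end{proof}

\begin{lemma}\label{lem:unit}
Assume that $\pi_n(x)\notin\mathcal K_n$. Then its leading term is $\doteq X_\lambda$ for some $\lambda$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:lead} the leading term is $P=pX_\lambda$ with $p\in\mathcal L_n$. We have
\begin{align*}
P^i=p_iX_{i\lambda},\qquad\qquad p_i=p\,D^\lambda(p)\cdots D^{(i-1)\lambda}(p).
\end{align*}
Let $\mu$ be dominant. By Proposition \ref{prop:test} and Lemma \ref{lem:dep}(ii), there exists $Q\doteq X_\mu$ such that $P,Q$ is dependent. The element $P$ is invertible in $\mathcal D_n$, so the conjugates $P^iQP^{-i}$ $(i\in\mathbb N)$ span a finite-dimensional space. The $i$th conjugate is a nonzero scalar multiple of $p_iD^\mu(p_i)^{-1}Q$. Therefore the fractions
\begin{align}\label{eq:frac}
p_i/D^\mu(p_i)\qquad\qquad(i\in\mathbb N)
\end{align}
have a common denominator in $\mathcal L_n$.

For $\mu=\lambda$ these fractions are $p/D^{i\lambda}(p)$. So the elements $D^{i\lambda}(p)$ divide a fixed nonzero element of $\mathcal L_n$. Hence $D^{k\lambda}(p)\doteq p$ for some $k\geq1$, and $p_{ik}\doteq p_k^i$ for all $i$. Returning to \eqref{eq:frac} for general $\mu$, we see that $D^\mu(p_k)$ divides $p_k$. These two Laurent polynomials have the same exponents, so their ratio is a scalar. Thus $\mu\cdot\nu$ has the same value for all exponents $\nu$ of $p_k$. The dominant $\mu$ span $\mathbb Z^n$, so $p_k$ has only one term. Therefore $p$ is a unit.
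\end{proof}

\noindent The next result is the heart of the argument.

\begin{proposition}\label{prop:one}
Assume that $\pi_n(x)\notin\mathcal K_n$. Then its leading exponent $\lambda$ is a multiple of $\varepsilon_1$.
\end{proposition}
\begin{proof}
Suppose that $\lambda$ has at least two nonzero entries. By Lemmas \ref{lem:down}, \ref{lem:unit} we may assume that $n\geq2$ and $b=\lambda_n>0$. Write $\lambda'=(\lambda_1,\ldots,\lambda_{n-1})$ and $|\lambda'|=\lambda_1+\cdots+\lambda_{n-1}$. Let $f_j$ denote the coefficient of $D^{(\lambda',j)}$ in $\pi_n(x)$. By Lemma \ref{lem:sym}, $f_{-j}$ is obtained from $f_j$ by inverting $w_n$. So $f_j=0$ for $|j|>b$. By Lemma \ref{lem:unit}, $f_b\doteq\rho_\lambda$.

Choose $\xi$ as in Definition \ref{def:in}, with positive entries and with $\xi_n$ large compared to the other entries. For $f_j\neq0$ let $\nu(j)$ denote the exponent of its top monomial. This exponent does not depend on $\xi_n$, once $\xi_n$ is large. Consider the upper boundary of the convex hull of the points $(j,\xi\cdot\nu(j))$. Let its vertices occur at $b=j_0>j_1>\cdots>j_l=-b$. Write
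\begin{align*}
M_k=w^{\nu(j_k)}D^{(\lambda',j_k)},\qquad\qquad d_k=\nu(j_k)_n.
\end{align*}
We claim that $\langle M_k,M_{k+1}\rangle>0$ for some $k$.

First we compute $\langle M_0,M_l\rangle$. By \eqref{eq:rho} there exists $c\in\mathbb Z$ such that, up to a common monomial in $w_1,\ldots,w_{n-1}$, the monomials $w^{\nu(b)}$ and $w^{\nu(-b)}$ are
\begin{align*}
w_n^{c+(n-1)b}\prod_{i<n}(w_iw_n)^{-\lambda_i-b},\qquad\qquad w_n^{-c+(n-1)b}\prod_{i<n}(w_iw_n)^{-\lambda_i+b}.
\end{align*}
So $d_0+d_l=2(n-1)b-2|\lambda'|$, and
\begin{align}\label{eq:pos}
\langle M_0,M_l\rangle=2b|\lambda'|+b(d_0+d_l)=2(n-1)b^2>0.
\end{align}
Next we compare this with $\sum_k\langle M_k,M_{k+1}\rangle$. The contribution of the first $n-1$ coordinates to this sum telescopes to $2b|\lambda'|$. The contribution of the last coordinate is
\begin{align*}
\sum_k(j_kd_{k+1}-j_{k+1}d_k)=\sum_k(j_k-j_{k+1})(d_k+d_{k+1})-b(d_0+d_l).
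\end{align*}
Since $\xi_n$ is large, no point $(j_k,d_k)$ lies below the chord from $(b,d_0)$ to $(-b,d_l)$. Comparing the signed areas under the broken line and under the chord, we find that the sum on the right is at least $2b(d_0+d_l)$. Therefore $\sum_k\langle M_k,M_{k+1}\rangle\geq\langle M_0,M_l\rangle$, and the claim follows from \eqref{eq:pos}.

Fix $k$ as in the claim. Choose $\eta_n$ such that $M_k$ and $M_{k+1}$ have the same degree. Then choose $\eta_{n-1},\ldots,\eta_1$ in turn, each large compared to the previous choices. Since $\lambda_1>0$ we have $\deg\pi_n(x)>0$. The initial form of $\pi_n(x)$ is the sum of the monomials that belong to the edge from $j_k$ to $j_{k+1}$. Their exponents are collinear, because the entries of $\xi$ are independent over $\mathbb Q$. So
\begin{align*}
\ini(\pi_n(x))=f(Y)M_k,
\end{align*}
where $f$ is as in Lemma \ref{lem:edge} and the exponent of $Y$ is the primitive vector pointing from $M_k$ toward $M_{k+1}$. By the claim, $\langle M_k,Y\rangle>0$. We have $\ini(e_1)=w_n$, and $\langle w_n,Y\rangle>0$ since $j_{k+1}<j_k$. Now Lemmas \ref{lem:dep}(i), \ref{lem:edge} give a contradiction.
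\end{proof}

\begin{corollary}\label{cor:d}
Assume that $x\notin\mathbb F$. Then there exists $d\geq1$ such that for all $n\geq1$ the leading term of $\pi_n(x)$ is $\doteq A_1^d$.
\end{corollary}
\begin{proof}
Suppose that $\pi_n(x)\in\mathcal K_n$ for all $n$. By Lemmas \ref{lem:spec}, \ref{lem:zero} all the $\pi_n(x)$ are equal to one scalar. Then $x\in\mathbb F$ by Proposition \ref{prop:faith}, a contradiction. So $\pi_n(x)\notin\mathcal K_n$ for some $n$, and by Lemma \ref{lem:spec} for all large $n$. Apply Lemma \ref{lem:unit}, Proposition \ref{prop:one}, and Lemma \ref{lem:down}.
\end{proof}

\noindent Our next goal is to recover $x$ from $\pi_1(x)$.

\begin{proposition}\label{prop:rigid}
Assume that $\pi_1(x)=h(c_{v_0})$ with $h\in\mathbb F[t]$. Then $x=h(W_0)$.
\end{proposition}
\begin{proof}
We may assume that $x\notin\mathbb F$. Let $d$ be as in Corollary \ref{cor:d}; it is the degree of $h$. Write $y=x-h(W_0)$, so that $\pi_1(y)=0$. Fix $n\geq2$. By Proposition \ref{prop:faith} it suffices to show that $\pi_n(y)=0$. We do this in three steps.
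\medskip

\noindent Step (i): the leading term of $\pi_n(x)$. This term is $cw^\nu A_1^d$ with $0\neq c\in\mathbb F$. It is fixed by the stabilizer of $\varepsilon_1$ in $\mathfrak W$, so $\nu$ is a multiple of $\varepsilon_1$. Passing to $n=1$ by Lemma \ref{lem:spec}, we get $\nu=0$. By Lemma \ref{lem:sym}, every $\mu\neq d\varepsilon_1$ in the support of $\pi_n(x)$ has $\mu_1<d$.
\medskip

\noindent Step (ii): a bound on degrees. Fix $\xi$ as in Definition \ref{def:in} with $\xi_1>\cdots>\xi_n>0$. Define $\theta\in\mathbb R^n$ by $\theta_j=\sum_{i<j}(\xi_i-\xi_j)$. Then $a_j$ has degree $-\theta_j$, and $a_1$ has top monomial $1$. Consider the open convex set
\begin{align*}
\Omega=\lbrace\eta\in\mathbb R^n\mid\eta_1>0,\quad|\eta_j|<\eta_1+\theta_j\ \ (2\leq j\leq n)\rbrace.
\end{align*}
For $\eta\in\Omega$ we have $\ini(\pi_n(W_0))=D_1$ and $\ini(e_k)=w_1\cdots w_k$. Let $\Omega'$ denote the set of $\eta$ such that $\ini(\pi_n(x))=cD_1^d$. This is an open convex polyhedron. By Step (i) it contains $\eta_1\varepsilon_1$ for large $\eta_1$, so it meets $\Omega$. We claim that $\Omega\subseteq\Omega'$.

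Suppose not. Then $\Omega$ contains a point $\eta$ in the relative interior of a facet of $\Omega'$. Let $M_\mu$ be as in Definition \ref{def:in} for $\pi_n(x)$, and for $\mu\neq d\varepsilon_1$ view $\deg M_\mu-d\eta_1$ as an affine function. Those functions that vanish at $\eta$ vanish on the facet, so they are positive multiples of each other. The multiples are rational, and the entries of $\xi$ are independent over $\mathbb Q$. So the exponents of the corresponding $M_\mu D_1^{-d}$ lie on one ray. Thus
\begin{align*}
\ini(\pi_n(x))=f(Y)D_1^d,
\end{align*}
where $f$ is as in Lemma \ref{lem:edge} and $Y$ is a monomial not in $\mathcal K_n$. If $\langle D_1,Y\rangle\neq0$, let $Z=D_1$. Otherwise let $Z=w_1\cdots w_k$, with $k$ chosen so that $\langle Z,Y\rangle\neq0$. In either case Lemmas \ref{lem:dep}(i), \ref{lem:edge} give a contradiction. The claim is proved.

By the claim, $\deg\pi_n(y)\leq d\eta_1$ for $\eta\in\Omega$. The points $\pm\theta$ lie in the closure of $\Omega$, and $\theta_1=0$. By continuity,
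\begin{align}\label{eq:bound}
\deg\pi_n(y)\leq0\qquad\text{for }\eta=\theta\text{ and for }\eta=-\theta.
\end{align}

\noindent Step (iii): the conclusion. For $0\neq f\in\mathcal K_n$ let $\bar f$ denote the result of inverting every $w_i$, and write $\|f\|=\deg f+\deg\bar f$. This quantity is additive on products. For $f\in\mathcal L_n$ it is nonnegative, and zero only for units. For dominant $\mu$,
\begin{align*}
\|\rho_\mu\|=2(n-1)\,\xi\cdot\mu-\sum_{i<j}\bigl((\mu_i-\mu_j)(\xi_i-\xi_j)+(\mu_i+\mu_j)(\xi_i+\xi_j)\bigr)=0.
\end{align*}
Suppose that $\pi_n(y)\neq0$, and let $pX_\mu$ denote its leading term from Proposition \ref{prop:lead}. By Lemma \ref{lem:sym} the coefficient of $D^{-\mu}$ is $\bar p\bar\rho_\mu$. Apply \eqref{eq:bound} to the term for $\mu$ at $\eta=\theta$, and to the term for $-\mu$ at $\eta=-\theta$. Adding the results, we get
\begin{align*}
\|p\|+2\,\theta\cdot\mu\leq0.
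\end{align*}
Since $\theta_j>0$ for $j\geq2$, we see that $p$ is a unit and $\mu$ is a multiple of $\varepsilon_1$. Now $\pi_1(y)\neq0$ by Lemma \ref{lem:down}, a contradiction.
\end{proof}

\begin{theorem}\label{thm:la}
For $x\in\mathcal O_q$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $x$ is locally algebraic;
\item[\rm(ii)] there exists $\gamma\in\mathcal N$ such that $\gamma(x)$ is a polynomial in $W_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
${\rm(i)}\Rightarrow{\rm(ii)}$ We may assume that $x\notin\mathbb F$. By Lemmas \ref{lem:mod}--\ref{lem:line} there exists $\gamma\in\mathcal N$ such that $\pi_1(\gamma(x))$ is a polynomial in $c_{v_0}$ or in $c_{(1,0)}$. We have $c_{(1,0)}\in\mathcal K_1$, so Corollary \ref{cor:d} for $\gamma(x)$ excludes the second case. Apply Proposition \ref{prop:rigid} to $\gamma(x)$.\\
${\rm(ii)}\Rightarrow{\rm(i)}$ This is Lemma \ref{lem:W0la}.
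\end{proof}

\section{The automorphism group of $\mathcal O_q$}
In this section $p$ denotes a nonzero element of $\mathbb F$ that is not a root of unity.

\begin{lemma}\label{lem:k}
Let $\phi:\mathcal O_p\to\mathcal O_q$ denote an isomorphism. Then $p^2\in\lbrace q^2,q^{-2}\rbrace$. Moreover
\begin{align}\label{eq:hh}
\pi_1\phi(W_0)=h(c_v),\qquad\qquad\pi_1\phi(W_1)=h'(c_{v'}),
\end{align}
where $h,h'$ are polynomials of degree one, and $v,v'$ is a basis of $\mathbb Z^2$ such that $\lbrace v,v'\rbrace\equiv\lbrace v_0,v_1\rbrace\pmod2$.
\end{lemma}
\begin{proof}
The elements $\phi(W_0),\phi(W_1)$ are locally algebraic. By Theorem \ref{thm:la} and Lemma \ref{lem:mod}, the equations \eqref{eq:hh} hold for some polynomials $h,h'$ and some $v,v'$, each congruent to $v_0$ or $v_1$ modulo $2$. The elements \eqref{eq:hh} generate $\pi_1(\mathcal O_q)$, which is not commutative. So $h,h'$ have positive degrees $d,d'$, and $\langle v,v'\rangle\neq0$.

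Take $\xi,\eta\in\mathbb R$ linearly independent over $\mathbb Q$. The initial forms of the elements \eqref{eq:hh} are monomials $M,M'$ of positive degree, and $k=\langle M,M'\rangle=\pm dd'\langle v,v'\rangle$. The terms of greatest degree in the first defining relation of $\mathcal O_p$ give
\begin{align*}
(q^{2k}-1)(q^{2k}-p^2)(q^{2k}-p^{-2})=0.
\end{align*}
So $p^2=q^{\pm2k}$. The same argument for $\phi^{-1}$ shows that $q^2$ is an integral power of $p^2$. Since $q$ is not a root of unity, $k=\pm1$. Therefore $d=d'=1$ and $\langle v,v'\rangle=\pm1$.
\end{proof}

\begin{theorem}\label{thm:iso}
The algebras $\mathcal O_p$ and $\mathcal O_q$ are isomorphic if and only if $p^2\in\lbrace q^2,q^{-2}\rbrace$.
\end{theorem}
\begin{proof}
If $p^2\in\lbrace q^2,q^{-2}\rbrace$ then the two algebras have the same defining relations. The converse is in Lemma \ref{lem:k}.
\end{proof}

\noindent We come to our main result.

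\begin{theorem}\label{thm:main}
The group $\Aut(\mathcal O_q)$ is generated by $T_0,T_1,\sigma$ and the sign changes. Each automorphism has a unique expression $\epsilon\,\omega\,\sigma^k$, where $\epsilon$ is a sign change, $\omega$ is a reduced word in $T_0^{\pm1},T_1^{\pm1}$, and $k\in\lbrace0,1\rbrace$. Consequently
\begin{align*}
\Aut(\mathcal O_q)\cong(F_2\times\mathbb Z_2\times\mathbb Z_2)\rtimes\mathbb Z_2,
\end{align*}
where the last factor swaps the two free generators and swaps the other two copies of $\mathbb Z_2$.
\end{theorem}
\begin{proof}
Let $\phi\in\Aut(\mathcal O_q)$, and let $v,v'$ be as in Lemma \ref{lem:k}. We may change the sign of $v'$, so assume that the bases $v,v'$ and $v_0,v_1$ have the same orientation. By Lemma \ref{lem:mod}, after composing $\phi$ with an element of $\mathcal N$ we may assume that $v=v_0$ and $v'=v_1$. Apply Proposition \ref{prop:rigid} to $\phi(W_0)$ and to $\sigma\phi(W_1)$. We get
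\begin{align*}
\phi(W_0)=aW_0+b,\qquad\qquad\phi(W_1)=a'W_1+b',
\end{align*}
with $a,b,a',b'\in\mathbb F$ and $aa'\neq0$. Substitute these into \eqref{eq:DG} for $i=0$, and simplify using the same relation. The result is
\begin{align*}
ab\,[W_0^2,W_1]+\bigl(b^2+(a^2-1)(q+q^{-1})^2\bigr)[W_0,W_1]=0.
\end{align*}
By \eqref{eq:FG}, the map $\pi_1$ sends the two commutators to nonzero multiples of $c_{2v_0+v_1}-c_{2v_0-v_1}$ and $c_{v_0+v_1}-c_{v_0-v_1}$. These are linearly independent, so $b=0$ and $a^2=1$. Similarly $b'=0$ and $a'^2=1$. Thus $\phi$ is a sign change, and the first assertion is proved.

By Lemma \ref{lem:T} the sign changes commute with $T_0,T_1$. Conjugation by $\sigma$ swaps $T_0,T_1$ and permutes the sign changes. So each automorphism has the form $\epsilon\omega\sigma^k$. Suppose that $\epsilon\omega\sigma^k=1$, and write $\gamma=\omega\sigma^k$. Then $\gamma$ is a sign change, so $\hat\gamma$ sends each $v_i$ to $\pm v_i$, and $\hat\gamma=1$. Reduction modulo $2$ gives $k=0$. By Lemma \ref{lem:sanov} the word $\omega$ is empty, and then $\epsilon=1$.
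\end{proof}

\section{Comments}
In Sections 4--9 the field $\mathbb F$ was algebraically closed. We now drop this assumption, and give two applications.

\begin{lemma}\label{lem:field}
Theorems {\rm\ref{thm:la}, \ref{thm:iso}, \ref{thm:main}} hold over every field of characteristic not $2$.
\end{lemma}
\begin{proof}
Extend scalars to an algebraic closure $\overline{\mathbb F}$. Isomorphisms extend. A locally algebraic element remains so, because a product of annihilating polynomials annihilates a linear combination. The conclusions descend, because $T_0,T_1,\sigma$ and the sign changes are defined over $\mathbb F$, and $\overline{\mathbb F}[W_0]\cap\mathcal O_q=\mathbb F[W_0]$.
\end{proof}

\noindent Recall the current algebra $\mathcal A_q$ from Section 1. By \cite[Theorems~10.2--10.4]{ace} its center $\mathcal Z$ is a polynomial algebra in countably many variables, and $\mathcal A_q\cong\mathcal O_q\otimes\mathcal Z$.

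\begin{corollary}\label{cor:A}
We have $\Aut(\mathcal A_q)=\Aut(\mathcal O_q)\times\Aut(\mathcal Z)$. In particular, each automorphism of $\mathcal A_q$ preserves the subalgebra $\mathcal O_q$.
\end{corollary}
\begin{proof}
An automorphism of $\mathcal A_q$ preserves $\mathcal Z$. After composing with an element of $\Aut(\mathcal Z)$, we may assume that it is $\mathcal Z$-linear. It then extends to an automorphism of the $q$-Onsager algebra over the field of fractions of $\mathcal Z$. By Theorem \ref{thm:main} and Lemma \ref{lem:field}, this automorphism is defined over $\mathbb F$.
\end{proof}

\begin{corollary}
Assume that $\mathbb F$ has characteristic $0$. Then $\mathcal O_q$ has no nonzero locally finite derivation.
\end{corollary}
\begin{proof}
For a locally finite derivation $\partial$, the map $\exp(t\partial)$ is an automorphism of the $q$-Onsager algebra over $\mathbb F((t))$. By Theorem \ref{thm:main} and Lemma \ref{lem:field} it does not depend on $t$. So $\partial=0$.
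\end{proof}

\noindent We mention some questions that we have not answered. Our arguments do not apply when $q$ is a root of unity, and we have not treated the generalized $q$-Onsager algebras of higher rank. Also, we do not know whether each endomorphism of $\mathcal O_q$ with noncommutative image is an automorphism.

\end{document}
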